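\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Arbitrary thin simply connected domains]{Dimension reduction in arbitrary thin\\ simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for a symmetric, uniformly elliptic operator with measurable coefficients in a simply connected planar domain $\Omega$. No periodicity, regularity or underlying skeleton is assumed. We show that $\Omega$ can be divided into cells, indexed by a tree, so that the resolvent differs in norm from that of a weighted Laplacian on the tree by at most $C\min\{|\Omega|,1/|\log\rho|\}$, where $\rho\le 1/2$ is the inradius. The difference is at most $C\eps$ if $\Omega$ lies in a strip of width $\eps$. The constant depends only on the ellipticity. The bounds in terms of area and inradius are optimal, and for the Laplacian a family of simply connected domains can be approximated by trees if and only if its inradii tend to zero. We also describe the limit problems, and prove that on every simply connected domain of finite area the essential spectrum is that of an associated tree.
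\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Neumann problem
\begin{equation}\label{P}
\left\{
\begin{gathered}
-\Div(a\nabla u)+u=f\quad\text{in }\Omega,\\
a\nabla u\cdot N=0\quad\text{on }\partial\Omega,
\end{gathered}
\right.
\end{equation}
where $\Omega\subset\R^2$ is thin, $N$ is the normal, $f\in L^2(\Omega)$, and $a$ is a symmetric uniformly elliptic matrix. The main example is the Laplacian, $a=\mathrm{Id}$. The theory of thin domains rests on the expectation that \eqref{P} is close to a one-dimensional problem. We ask for which domains this is true, and with what error.

The classical examples are the channels $\{0<x_1<1,\ 0<x_2<\eps G_\eps(x_1)\}$. If $G_\eps=G$ does not oscillate, Hale and Raugel \cite{HR} found for the Laplacian the limit problem
\begin{equation}\label{string}
-\frac1{p(x)}\big(r(x)u_x\big)_x+u=f\quad\text{in }(0,1),\qquad u_x(0)=u_x(1)=0,
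\end{equation}
with $p=r=G$. Arrieta and Pereira \cite{AP} treated the resonant, locally periodic profile $G_\eps(x)=G(x,x/\eps)$. The limit is again \eqref{string}, but $r$ is now given by a cell problem. Later work covers faster oscillations \cite{AP2}, correctors \cite{PS}, a varying period \cite{AV} and weak quasiperiodic oscillations \cite{AV2}.

When the cross sections are disconnected, the interval has to be replaced by a graph. This was shown by Prizzi and Rybakowski \cite{PR} for a fixed domain squeezed in one direction; see \cite{AD} for a recent development. For neighborhoods of a given graph there are convergence theorems \cite{Sa,KZ,RS,EP} and estimates of the resolvent in norm \cite{Po,CEK,CW}. In all these results the one-dimensional object comes with the domain, which is built from prescribed profiles, cells or junctions.

Trees also appear in the spectral theory of a fixed irregular domain, where the Neumann Laplacian may have essential spectrum \cite{HSS}. Davies and Simon \cite{DS} reduced horns to a half-line. Evans and Harris \cite{EH} and Evans and Sait\=o \cite{ES} related compactness properties of special classes of domains to those of a ridge or a skeleton; see also \cite{BEW}.

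\medskip

Here we assume only that $\Omega$ is simply connected. It may oscillate, fold, spiral and branch on any number of scales, and its boundary need not be a curve. We construct a partition of $\Omega$ into cells $W_v$, indexed by the vertices of a tree, and edge lengths $\ell_{vw}$. The reduced problem is
\begin{equation}\label{PT}
\frac1{|W_v|}\sum_{w\sim v}\frac{u_v-u_w}{\ell_{vw}}+u_v=\frac1{|W_v|}\int_{W_v}f .
\end{equation}
Let $u_T$ be the function equal to $u_v$ on $W_v$. If the inradius $\rho$ of $\Omega$ is at most $1/2$, we prove that
\begin{equation}\label{intro-est}
\|u-u_T\|_{L^2(\Omega)}\le C\min\Big\{\sup_x|\Omega\cap B(x,1)|,\ \frac1{|\log\rho|}\Big\}\,\|f\|_{L^2(\Omega)},
\end{equation}
where $C$ depends only on the ellipticity of $a$. In particular the error is $O(\eps)$ in every simply connected subdomain of a strip of width $\eps$. For the Laplacian we show that neither term in \eqref{intro-est} can be improved, whatever tree is used, and that approximation by trees is impossible unless $\rho$ is small. By the theorem of Makai \cite{Ma} and Hayman \cite{Ha}, the Dirichlet resolvent of a simply connected domain is small exactly when $\rho$ is small. Our result is a Neumann counterpart: the resolvent is close to that of a tree exactly when $\rho$ is small.

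For the Laplacian the construction is explicit in terms of the Riemann map. We subdivide the unit circle repeatedly into arcs, and take as cells the images of the corresponding Whitney boxes. The edge from an arc $I$ to one of its pieces $J$ has length $\frac1\pi\log(|I|/|J|)$. In a straight strip of width $\eps$, for instance, these lengths add up to $x/\eps+O(1)$ over a distance $x$, which is the resistance of that part of the strip.

Such a tree is a familiar model of the Dirichlet space. Arcozzi, Rochberg and Sawyer \cite{ARS} used it to characterize Carleson measures, and theirs is the method closest to ours. That comparison holds up to multiplicative constants, whereas an effective equation requires the constants to tend to one. There are two obstacles. First, a point of subdivision may split a long channel lengthwise and so change its conductance. Second, an error of order one in the resistance is made at every vertex, and these errors must not accumulate.

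For domains of finite area it suffices to rotate the subdivision at random, an idea that goes back to Garnett and Jones \cite{GJ}. In general we choose each point of subdivision so that the capacity near it is small, by analogy with the cubes with small boundaries of \cite{Ch}. We then sum the errors by a telescoping identity, in the spirit of the Bellman function method \cite{NTV}. As in the domain dependence theorem of \cite{AP}, uniformity comes from comparing energies and not from extending functions.

The tree depends on $\Omega$ and $a$, and we do not claim a formula like the cell formula of \cite{AP}. We do prove a compactness theorem: under a spectral gap and a non-concentration condition, every sequence of thin simply connected domains of finite area has a subsequence whose resolvents converge in norm to that of a continuum tree. Domains with holes and higher dimensions are not treated.

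\medskip

Section \ref{sec:basic} contains the notation, the construction of the trees and the main statements. Domains of finite area are treated in Section \ref{sec:finite}. The key estimate is proved in Section \ref{sec:comp}, and the main theorem in Section \ref{sec:general}. Sections \ref{sec:limit} and \ref{sec:opt} deal with the limit problem and with optimality. The Appendix contains the estimates of a kernel in the disc.

\section{Basic facts, notation and main results}\label{sec:basic}

Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] $\Omega\subset\R^2$ is a simply connected domain, possibly unbounded, whose inradius $\rho=\sup_{x\in\Omega}\dist(x,\partial\Omega)$ is finite. The matrix $a(x)$ is symmetric and measurable, and $\nu^{-1}\le a\le\nu$.
\end{itemize}
The letter $C$ denotes positive constants that depend only on $\nu$, unless otherwise stated. We write $\langle\cdot,\cdot\rangle$ for the product of $L^2(\Omega)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function, the norm of an operator, or the total variation of a measure.

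Let $A$ be the self-adjoint operator of the form $\E(u)=\int_\Omega a\nabla u\cdot\nabla u$ on $H^1(\Omega)$, and let $A_D$ be that of the same form on $H^1_0(\Omega)$. Put
\[
R=(1+A)^{-1},\qquad S=1-R .
\]
The solution of \eqref{P} is $Rf$.

A \emph{tree model} $T$ of $\Omega$ consists of a locally finite tree, a length $\ell_e>0$ for each edge, and a measurable partition of $\Omega$ into cells $W_v$, one for each vertex, with $0<m_v:=|W_v|<\infty$. Let $L^2_T$ be the space of $L^2$ functions that are constant on each cell, and let $P_T$ be the orthogonal projection onto it. The form
\[
\E_T(u)=\sum_{e=vw}\frac{(u_v-u_w)^2}{\ell_e},
\]
defined on all $u\in L^2_T$ for which it is finite, is closed. We call its operator $A_T$ and put
\[
R_T=(1+A_T)^{-1}P_T,\qquad S_T=1-R_T .
\]
By the solution of \eqref{PT} we mean $R_Tf$. The min--max values of $A$ and $A_T$ are denoted by $\lambda_j$ and $\lambda_j^T$, $j\ge0$. If $|\Omega|<\infty$, then $\lambda_0=0$ and $\lambda_1$ is the spectral gap.

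We measure thinness by the largest capacity of a disc $B\subset\Omega$:
\begin{equation}\label{kappa}
\kappa=\sup_{B\subset\Omega}\ \inf\big\{\|u\|^2_{H^1(\Omega)}:\ u=1\text{ on }B\big\}.
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\pi\rho^2\le\kappa\le|\Omega|$. If $\rho\le1/2$, then
\[
\kappa\le5\sup_x|\Omega\cap B(x,1)|\qquad\text{and}\qquad\kappa\le\frac9{|\log\rho|}.
\]
In particular, $\kappa\le10\eps$ if $\Omega$ lies in a strip of width $\eps\le1$.
\end{lemma}

\begin{proof}
The first two inequalities are immediate. For the next two, let $s$ be the distance to the center of $B$ and let $L=|\log\rho|$. Use the test functions $\min\{1,(2-2s)_+\}$ and $\min\{1,L^{-1}\log_+(1/s)\}$. The squared $H^1(\R^2)$ norm of the latter is at most $2\pi/L+\pi/(2L^2)\le 9/L$.
\end{proof}

\subsection*{Conformal trees}
Fix a Riemann map $\varphi:\D\to\Omega$ and use it to identify $\Omega$ with the unit disc $\D$. Area becomes the measure $\mu$ with density $|\varphi'|^2$. The form $\E$ keeps its shape, with a new matrix, still called $a$, and the same $\nu$. We use the conformal coordinates $z=e^{i(x+iy)}$, with $x\in\R/2\pi\mathbb Z$ and $y>0$.

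Koebe's theorem \cite[Section 1.3]{Pom} gives $(1-|z|^2)|\varphi'(z)|\le4\rho$, that is,
\begin{equation}\label{koebe}
d\mu\le4\rho^2(\sinh y)^{-2}\,dx\,dy .
\end{equation}
Hardy's inequality in the variable $y$ then gives, as in \cite{An},
\begin{equation}\label{makai}
\|A_D^{-1}\|\le16\nu\rho^2 .
\end{equation}

For a half-open arc $I$ of length $|I|\le\pi$, let $Q_I=\{x\in I,\ 0<y\le|I|\}$, and let $z_I$ be the midpoint of its top side $\{y=|I|\}$. For the whole circle, denoted by $o$, put $|o|=2\pi$, $Q_o=\D$ and $z_o=0$.

A \emph{system of arcs} is obtained as follows. Cut $o$ at three points into three \emph{children} with lengths in $[\pi/2,5\pi/6]$. Then cut each new arc into two children at a point of its closed middle third, and continue indefinitely. The arcs are the vertices of a $3$-regular tree. We write $I^*$ for the parent of $I$. Sums over $J\subseteq I$ run over $I$ and its descendants. The cells are
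\[
W_I=Q_I\setminus\bigcup_{J^*=I}Q_J .
\]
The closure $\overline W_I$ contains $z_I$ and the points $z_J$ with $J^*=I$, and its hyperbolic diameter is bounded by an absolute constant. Hence $\varphi(W_I)$ is a connected set of diameter at most $C\rho$, and
\begin{equation}\label{mass}
m_I=\mu(W_I)\le C\rho^2\le C\kappa .
\end{equation}

For a signed measure $\sigma$ with compact support in $\D$, put
\begin{gather*}
F_I=\sigma(Q_I),\qquad M_I=|\sigma|(W_I)+\sum_{J^*=I}|F_J|,\\
\sigma_I=\sigma|_{W_I}+\sum_{J^*=I}F_J\delta_{z_J}-F_I\delta_{z_I}.
\end{gather*}
Then $\sigma_I$ is a measure of total mass zero on $\overline W_I$, and
\begin{equation}\label{decomp}
\sigma|_{Q_I}=F_I\delta_{z_I}+\sum_{J\subseteq I}\sigma_J,\qquad |F_I|\le M_I,\qquad\|\sigma_I\|\le2M_I .
\end{equation}
Only finitely many terms of the sum are nonzero.

Let $\mathcal H$ be the Hilbert space of solutions $u\in H^1(\D)$ of $\Div(a\nabla u)=0$ with $u(0)=0$, with norm $\E^{1/2}$. Let $k(z,w)=k_w(z)$ be its reproducing kernel. For the Laplacian, $k(z,w)=-\frac1\pi\log|1-z\bar w|$. Put $D(I,J)=|I|+|J|+\dist(I,J)$.

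\begin{lemma}\label{lem:kernel}
There is $\gamma=\gamma(\nu)\in(0,1/16]$ such that the following holds for every system of arcs. Let $\sigma$ and $\tau$ be measures of total mass zero on $\overline W_I$ and $\overline W_J$.
\begin{itemize}
\item[(i)] $\big|\iint k\,d\sigma\,d\tau\big|\le C\big(|I||J|/D(I,J)^2\big)^\gamma\|\sigma\|\|\tau\|$.
\item[(ii)] If $J\subseteq I$ and $z\in\overline W_I$, then $\big|\int k(z,\cdot)\,d\tau\big|\le C(|J|/|I|)^\gamma\|\tau\|$.
\item[(iii)] There are numbers $t_I$, with $t_o=0$, such that $C^{-1}\le t_I-t_{I^*}\le C$ and $|k-t_I|\le C$ on $\overline W_I\times\overline W_I$. For the Laplacian one can take $t_I=\frac1\pi\log(2\pi/|I|)$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. We give the edge between $I$ and $I^*$ the length $\ell_I=t_I-t_{I^*}$, and call the resulting tree model a \emph{conformal tree}.

\subsection*{The dual energies}
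Let $T$ be a conformal tree. Let $\dot H$ be the space of $u\in H^1_{loc}(\Omega)$ with $\E(u)<\infty$; in the disc this is $H^1(\D)$. Let $X_n$ be the union of the cells of the first $n$ generations. Let $\mathcal D_n$ be the space of $f\in L^2(\Omega)$ with zero integral that vanish outside $X_n$, and put $\mathcal D=\bigcup_n\mathcal D_n$.

For $f\in\mathcal D$ there is $u_f\in\dot H$, unique up to a constant, with $\E(u_f,\cdot)=\langle f,\cdot\rangle$ on $\dot H$. Define
\[
\Phi(f,g)=\langle f,g\rangle+\langle u_f,g\rangle,\qquad f,g\in\mathcal D .
\]
Define $\Phi_T$ in the same way, using $\E_T$ and the cellwise constant functions of finite energy. Modulo constants, $\dot H$ is the orthogonal sum of $H^1_0(\D)$ and $\mathcal H$. Therefore
\[
\Phi(f,g)=\langle f,g\rangle+\langle A_D^{-1}f,g\rangle+\iint k(z,w)f(z)g(w)\,d\mu\,d\mu .
\]
On the tree, testing with $\one_{Q_I}$ gives
\begin{equation}\label{PhiT}
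\Phi_T(f,g)=\langle f,g\rangle+\sum_{I\ne o}\ell_I\int_{Q_I}f\,d\mu\int_{Q_I}g\,d\mu .
\end{equation}
Let $I(z,w)$ be the smallest arc of the system whose box contains $z$ and $w$. Subtracting the two formulas, we get
\begin{equation}\label{diff}
\Phi(f,g)-\Phi_T(f,g)=\langle A_D^{-1}f,g\rangle+\iint\big(k(z,w)-t_{I(z,w)}\big)f(z)g(w)\,d\mu\,d\mu .
\end{equation}

\begin{lemma}\label{lem:dual}
For $g\in L^2(\Omega)$,
\[
\langle Sg,g\rangle=\sup_{f\in\mathcal D}\{2\langle f,g\rangle-\Phi(f,f)\}.
\]
If $f_n\in\mathcal D_n$ solves $\Phi(f_n,\cdot)=\langle g,\cdot\rangle$ on $\mathcal D_n$, then $f_n\rightharpoonup Sg$ in $L^2(\Omega)$. The same statements hold for $S_T$ and $\Phi_T$.
\end{lemma}

\begin{proof}
Let $u_n$ minimize $\E(u)+\int_{X_n}(g-u)^2d\mu$ over $\dot H$, and let $e_n$ be the minimum. The Euler equation says that $f=\one_{X_n}(g-u_n)$ belongs to $\mathcal D_n$ and that $u_n=u_f$. Hence $f=f_n$, and the supremum over $\mathcal D_n$ equals $\Phi(f_n,f_n)=e_n$.

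The sequence $e_n$ increases and is bounded by
\[
\min_{u\in H^1(\Omega)}\{\E(u)+\|g-u\|^2\}=\langle Sg,g\rangle .
\]
This minimum is attained only at $Rg$. By lower semicontinuity, each weak $H^1_{loc}$ limit point $u$ of $(u_n)$ satisfies $\E(u)+\|g-u\|^2\le\lim e_n$. So $u=Rg$ and $e_n\to\langle Sg,g\rangle$. Since $\|f_n\|\le\|g\|$, we also get $f_n\rightharpoonup g-Rg$. The proof on the tree is the same.
\end{proof}

\subsection*{Main results}

\begin{theorem}\label{main}
Assume {\rm(H)}. There is a conformal tree $T$ such that
\begin{equation}\label{main1}
\|R-R_T\|\le C\kappa .
\end{equation}
Moreover, there is $\kappa_0=\kappa_0(\nu)>0$ such that, if $\kappa\le\kappa_0$, then
\begin{equation}\label{main2}
|\langle(S-S_T)g,g\rangle|\le C\kappa\,\langle S_Tg,g\rangle\qquad\text{for all }g\in L^2(\Omega).
\end{equation}
\end{theorem}

With Lemma \ref{lem:kappa} this gives \eqref{intro-est}. The relative bound \eqref{main2} also controls arbitrarily small eigenvalues and arbitrarily long times.

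\begin{corollary}\label{cor}
If $\kappa\le\kappa_0$, then for all $j\ge0$ and $t>0$,
\[
|\lambda_j-\lambda_j^T|\le C\kappa\,\lambda_j^T(1+\lambda_j),\qquad
\|e^{-tA}-e^{-tA_T}P_T\|\le C\kappa\Big(1+\frac1t\Big).
\]
\end{corollary}

The converse concerns all tree models, conformal or not.

\begin{theorem}\label{opt}
Let $a=\mathrm{Id}$, and let $\eta(\Omega)$ be the infimum of $\|R-R_T\|$ over all tree models of $\Omega$.
\begin{itemize}
\item[(i)] For domains $\Omega_n$ satisfying {\rm(H)}, $\eta(\Omega_n)\to0$ if and only if $\rho(\Omega_n)\to0$.
\item[(ii)] There are bounded simply connected domains of arbitrarily small inradius for which $\eta(\Omega)$, $|\Omega|$ and $1/|\log\rho|$ are comparable, with absolute constants.
\end{itemize}
\end{theorem}

To describe limits we label each point of a tree by the mass that it cuts off, as in the usual coding of trees by an interval \cite{Al}. Let $\mathcal I$ be the locally compact space of intervals $I=(s,t)\subset(0,1)$ with $0<|I|\le1/2$. A \emph{continuum tree} is a Radon measure $\ell$ on $\mathcal I$ such that any two intervals in its support are nested or disjoint. Put $\xi_I=\one_I-|I|$, and suppose that
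\[
K_\ell=\int\langle\cdot,\xi_I\rangle\,\xi_I\,d\ell(I)
\]
is bounded in $L^2(0,1)$. The limit problem is to minimize
\begin{equation}\label{limit}
\int w^2\,d\ell+\int_0^1(u-f)^2,\qquad\text{where } u=\text{constant}+\int w(I)\,\xi_I\,d\ell(I).
\end{equation}
Here $\ell$ is the length measure of the tree and $w$ is the derivative of $u$. The solution is
\[
R_\ell f=\int_0^1f+K_\ell(1+K_\ell)^{-1}f .
\]
Problem \eqref{string}, written in the normalized mass coordinate, is an example in which all the intervals have an endpoint at $0$ or $1$.

\begin{theorem}\label{lim}
Let $(\Omega_n,a_n)$ satisfy {\rm(H)} with the same $\nu$, with $|\Omega_n|<\infty$ and $\rho(\Omega_n)\to0$. Let $R_n$ be the resolvents. Assume that
\begin{itemize}
\item[(a)] the spectral gaps are bounded below by some $\lambda_*>0$;
\item[(b)] $\varpi(\delta):=\limsup_n\sup\{\|\one_YR_n\|:\ |Y|\le\delta|\Omega_n|\}$ tends to $0$ as $\delta\to0$.
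\end{itemize}
Then there are a subsequence, a continuum tree $\ell$ with $K_\ell$ compact, and isomorphisms of the probability spaces $(\Omega_n,dx/|\Omega_n|)$ with $(0,1)$, under which $\|R_n-R_\ell\|\to0$.
\end{theorem}

\begin{remark}
{\rm i)} Conditions {\rm(a)} and {\rm(b)} are necessary along a subsequence that converges in this way. They hold for all channels with $0<G_0\le G_\eps\le G_1$, as one sees by comparing a function with its vertical average over $0<x_2<\eps G_0$.

{\rm ii)} Simple connectivity cannot be omitted from \eqref{intro-est}. Removing finitely many points from a disc makes $\rho$ arbitrarily small and does not change $R$, while $\eta>0$ for the disc by Theorem \ref{opt}.
\end{remark}

\section{The case of finite area}\label{sec:finite}

For $\theta\in\R/2\pi\mathbb Z$, let $T_\theta$ be the conformal tree obtained by cutting the circle at $\theta$ and $\theta\pm2\pi/3$ and then bisecting every arc. The next theorem requires no thinness.

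\begin{theorem}\label{finite}
Assume {\rm(H)} and $|\Omega|<\infty$. For a set of $\theta$ of measure at least $\pi$, the tree $T=T_\theta$ satisfies the Hilbert--Schmidt estimate
\[
\|(\lambda+A)^{-1}-(\lambda+A_T)^{-1}P_T\|_{HS}\le C|\Omega|\qquad\text{for all }\lambda>0 .
\]
In particular, $A$ and $A_T$ have the same essential spectrum.
\end{theorem}

\begin{proof}
Fix $z,w$ whose $x$ coordinates are at distance $d>0$, and let $I=I(z,w)$. We apply \eqref{decomp} to $\delta_z$ and $\delta_w$, for which there is at most one nonzero term in each generation. If $z$ or $w$ lies in $W_I$, parts (ii) and (iii) of Lemma \ref{lem:kernel} give $|k(z,w)-t_I|\le C$. Otherwise they lie in the boxes of two different children of $I$, and $d\le|I|$. Using also part (i), with $D\ge d$, we get
\[
|k(z,w)-t_I|\le C+C\sum_{\substack{J,J'\subsetneq I\\ z\in Q_J,\ w\in Q_{J'}}}\Big(\frac{|J||J'|}{d^2}\Big)^\gamma\le C\Big(\frac{|I|}d\Big)^{2\gamma}.
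\]
In this second case a cut of $I$ lies on the shorter arc between the two $x$ coordinates. If $\theta$ is uniformly distributed, this happens with $|I|=s$ with probability at most $3d/s$. So the square of our bound has mean at most
\[
C+C\sum_{s\ge d}(d/s)^{1-4\gamma}\le C,
\]
where $s$ runs over the lengths of the arcs. By Fubini's theorem and Chebyshev's inequality, for at least half of the $\theta$ the kernel in \eqref{diff} has norm at most $C|\Omega|$ in $L^2(\mu\otimes\mu)$.

The $j$th eigenvalue of $A_D$ is at least $2\pi j/(\nu|\Omega|)$ by \cite{LY}, so $\|A_D^{-1}\|_{HS}\le C|\Omega|$. Thus $\Phi-\Phi_T=\langle E\,\cdot,\cdot\rangle$ on $\mathcal D$, with $\|E\|_{HS}\le C|\Omega|$.

Let $f_n$ be given by Lemma \ref{lem:dual} for $\Phi$ and $g$, and $f_n'$ for $\Phi_T$ and $g'$. Then
\[
\langle g,f_n'\rangle-\langle g',f_n\rangle=\Phi(f_n,f_n')-\Phi_T(f_n,f_n')=\langle Ef_n,f_n'\rangle .
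\]
Since $E$ is compact, we may pass to the limit and obtain $R-R_T=S_T-S=S_TES$. This is the estimate for $\lambda=1$. For other $\lambda$, apply it to $\sqrt\lambda\,\Omega$ with the dilated coefficients. This multiplies $\mu$ by $\lambda$ and changes neither $k$ nor the admissible $\theta$. The last statement follows from Weyl's theorem.
\end{proof}

\section{An energy comparison result}\label{sec:comp}

A domain of small inradius may have large or infinite area, so Theorem \ref{finite} does not suffice. We now adapt the cuts to the domain. In this section $\kappa\le\kappa_0$, where $\kappa_0(\nu)$ will be decreased finitely many times.

\begin{theorem}\label{comp}
There is a conformal tree $T$ such that
\[
|\Phi(f,f)-\Phi_T(f,f)|\le C\kappa\,\Phi_T(f,f)\qquad\text{for all }f\in\mathcal D .
\]
\end{theorem}

For any arc $I$ with $|I|\le\pi$ and any $u\in H^1(Q_I)$, let $u_I$ be the mean of $u$ on the top side of $Q_I$. Define the capacity
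\[
c_I=\inf\Big\{\int_{Q_I}|\nabla u|^2\,dx\,dy+\int_{Q_I}u^2\,d\mu:\ u_I=1\Big\}.
\]
We call the quantity being minimized the energy of $u$ in $Q_I$. For every $u$ it is at least $c_Iu_I^2$.

\begin{lemma}\label{lem:cap}
There is an absolute constant $\Lambda$ such that, with
\[
q_I=(1+\Lambda c_I)^{-1},\qquad\tilde c_I=q_Ic_I,
\]
the following holds for every arc with $|I|\le\pi$.
\begin{itemize}
\item[(i)] $c_I\le8\kappa$.
\item[(ii)] If $I$ is cut into $I'$ and $I''$ in its closed middle third, and $W=Q_I\setminus(Q_{I'}\cup Q_{I''})$, then
\begin{equation}\label{riccati}
c_I\ge\tfrac12\mu(W)+\tilde c_{I'}+\tilde c_{I''}.
\end{equation}
\item[(iii)] If $J_i\subset I$ are disjoint arcs with $|J_i|\ge|I|/36$, then $\sum_ic_{J_i}\le2c_I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B$ be the largest disc in $\Omega$ centered at $\varphi(z_I)$. By Koebe's distortion theorem, $\varphi^{-1}(B)$ contains a hyperbolic disc of fixed radius about $z_I$. So it contains a fixed proportion of the square $Q_I$. Take $u$ with $u=1$ on $B$ and $\|u\|_{H^1(\Omega)}^2\le2\kappa$. The Poincar\'e and trace inequalities in $Q_I$ give $|u_I-1|\le C\sqrt\kappa\le1/2$. Now use $u/u_I$ as a test function.

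(ii) The set $W$ contains the top third of $Q_I$, and each of its points is joined to this rectangle by a vertical segment in $W$. Hence, for an absolute constant $\Lambda$ and all $u$ with $u_I=1$,
\[
(u_{I'}-1)^2+(u_{I''}-1)^2+\frac1{|I|^2}\int_W(u-1)^2\,dx\,dy\le\frac\Lambda2\int_W|\nabla u|^2 .
\]
Since $y\ge|I|/3$ on $W$, \eqref{koebe} gives
\[
\tfrac12\mu(W)\le\int_Wu^2\,d\mu+\int_W(u-1)^2\,d\mu\le\int_Wu^2\,d\mu+C\rho^2\int_W|\nabla u|^2,
\]
and $C\rho^2\le1/2$ if $\kappa_0$ is small. So the energy of $u$ in $Q_I$ is at least
\[
\tfrac12\mu(W)+\sum_{J=I',I''}\big(\Lambda^{-1}(u_J-1)^2+c_Ju_J^2\big).
\]
The minimum of the term in parentheses over $u_J\in\R$ is $\tilde c_J$.

(iii) By (ii), $c_I>0$. Take $u$ with $u_I=1$ and energy at most $\frac32c_I\le12\kappa$. The trace inequality gives $|u_{J_i}-1|\le C\sqrt\kappa$, so $u_{J_i}^2\ge3/4$. The boxes $Q_{J_i}$ are disjoint, and therefore $\frac34\sum_i c_{J_i}\le\frac32c_I$.
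\end{proof}

\begin{lemma}\label{lem:cut}
Every arc $I$ with $|I|\le\pi$ has a point $\theta$ in its closed middle third such that $c_J\le5(|J|/|I|)^{1/4}c_I$ for all arcs $J\subset I$ with an endpoint at $\theta$.
\end{lemma}

\begin{proof}
Let $H_0=I$. Divide the middle third of $H_n$ into four equal arcs, and let $H_{n+1}$ be one of least capacity. Then $|H_n|=12^{-n}|I|$, and $c_{H_n}\le2^{-n}c_I$ by Lemma \ref{lem:cap}(iii). Let $\theta$ be the common point of the closures of these arcs. It lies in the closed middle third of each of them.

If $|J|>|I|/3$, the claim follows from $c_J\le2c_I$. Otherwise take the largest $n$ with $|J|\le|H_n|/3$. Then $J\subset H_n$ and $|J|>|H_n|/36$, so
\[
c_J\le2\cdot2^{-n}c_I\le2\,(12^{-n})^{1/4}c_I\le2\,(36|J|/|I|)^{1/4}c_I .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Choose the three cuts of $o$ by applying Lemma \ref{lem:cut} to the arcs of length $\pi/2$ centered at $0$ and $\pm2\pi/3$. The children of $o$ then have lengths in $[\pi/2,5\pi/6]$. Cut every later arc at the point given by the same lemma. With the convention $c_o=\kappa$, we have for all arcs of the system
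\begin{equation}\label{good}
c_J\le C\Big(\frac{|J|}{|I|}\Big)^{1/4}c_I\qquad\text{if $J\subsetneq I$ has an endpoint at a cut of $I$.}
\end{equation}
For $I=o$ this uses Lemma \ref{lem:cap}(i), together with Lemma \ref{lem:cut} when $|J|\le\pi/6$.

Put $b=1+8\Lambda\kappa$, so that $1/q_I\le b$. We take $\kappa_0$ so small that $b\le(3/2)^{\gamma/2}$.

Fix $f\in\mathcal D$, let $d\sigma=f\,d\mu$, and use the notation of \eqref{decomp}. Define
\[
w_I=|\sigma|(W_I),\qquad\beta_I=2\int_{W_I}f^2\,d\mu+2\Lambda\sum_{J^*=I}F_J^2,\qquad\mathcal B=\sum_I\beta_I .
\]
Then $w_I^2\le\frac12m_I\beta_I$, and $\mathcal B\le C\Phi_T(f,f)$ by \eqref{PhiT}. By \eqref{makai} and \eqref{diff}, it suffices to prove that
\begin{equation}\label{goal}
\Big|\iint\big(k(z,w)-t_{I(z,w)}\big)\,d\sigma\,d\sigma\Big|\le C\kappa\mathcal B .
\end{equation}

\medskip\noindent{\bf (a) A bound for the fluxes.}
Only finitely many $\beta_I$ are nonzero. For $I\ne o$ define recursively, starting from zero in the deep generations,
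\[
\alpha_I=\beta_I+\sum_{J^*=I}\tilde\alpha_J,\qquad\tilde\alpha_J=q_J\alpha_J,\qquad N_I=\sqrt{c_I\alpha_I}.
\]
We claim that $M_I\le N_I$. Suppose this is true for the children $J$ of $I$, so that $F_J^2\le c_J\alpha_J$. Since $1-q_J=\Lambda q_Jc_J$,
\[
\frac{F_J^2}{\tilde c_J}=\frac{F_J^2}{c_J}+\Lambda F_J^2=q_J\frac{F_J^2}{c_J}+\Lambda(1+q_J)F_J^2\le\tilde\alpha_J+2\Lambda F_J^2 .
\]
The Cauchy--Schwarz inequality and \eqref{riccati} now give
\[
M_I^2\le\Big(\frac{m_I}2+\sum_{J^*=I}\tilde c_J\Big)\Big(2\int_{W_I}f^2\,d\mu+\sum_{J^*=I}\frac{F_J^2}{\tilde c_J}\Big)\le c_I\alpha_I .
\]
The claim follows by induction.

Summing over the descendants $J$ that lie $n$ generations below $I$, we have $\sum c_J\le b^nc_I$ and $\sum\alpha_J\le b^n\alpha_I$, and hence $\sum N_J\le b^nN_I$. Therefore
\begin{equation}\label{sum}
\sum_{J\subseteq I}\Big(\frac{|J|}{|I|}\Big)^\gamma M_J\le\sum_{n\ge0}(2/3)^{\gamma n}b^nN_I\le CN_I,\qquad I\ne o .
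\end{equation}

\medskip\noindent{\bf (b) A telescoping sum.}
For $I\ne o$ let
\begin{equation}\label{Theta}
\Theta_I=c_I\alpha_I-\sum_{J^*=I}\tilde c_J\tilde\alpha_J=c_I\beta_I+\sum_{J^*=I}(c_I-\tilde c_J)\tilde\alpha_J .
\end{equation}
The three terms on the right are nonnegative. Write $\sum'$ for a sum over the arcs other than $o$ and its children. Using $c_I\le8\kappa$ and $1-q_I^2\le2(1-q_I)$, we get
\begin{equation}\label{tele}
\begin{aligned}
\sum_{I\ne o}\Theta_I&=\sum_{I^*=o}c_I\alpha_I+{\sum}'(1-q_I^2)c_I\alpha_I\\
&\le16\kappa\Big(\sum_{I^*=o}\alpha_I+{\sum}'(1-q_I)\alpha_I\Big)=16\kappa\sum_{I\ne o}\beta_I .
\end{aligned}
\end{equation}

\medskip\noindent{\bf (c) The error at one vertex.}
Fix $I$, possibly $I=o$, and write $[Y,Y']=\iint_{Y\times Y'}(k-t_I)\,d\sigma\,d\sigma$. The pairs with $I(z,w)=I$ contribute to \eqref{goal} the amount
\[
Z_I=[W_I,W_I]+2\sum_{I'}[W_I,Q_{I'}]+\sum_{I'\ne I''}[Q_{I'},Q_{I''}],
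\]
where $I'$ and $I''$ run over the children of $I$. By \eqref{decomp}, \eqref{sum} and Lemma \ref{lem:kernel}(ii),(iii),
\begin{equation}\label{easy}
|[W_I,W_I]|\le Cw_I^2,\qquad|[W_I,Q_{I'}]|\le Cw_IN_{I'} .
\end{equation}

For the remaining terms, label the two children so that $c_{I''}\le c_{I'}$. Let $\theta$ be their common endpoint, and let $I'=J_0\supset J_1\supset\cdots$ be the arcs of the system inside $I'$ that end at $\theta$. Given $J\subseteq I'$, take the largest $n$ with $J\subseteq J_n$. Either $J=J_n$, or $J_{n+1}$ lies between $J$ and $\theta$. In both cases $D(J,J')\ge|J_n|/3$ for every $J'\subseteq I''$. (If $I=o$, the other way around the circle crosses the third child, whose length is at least $\pi/2$.) Hence
\[
\frac{|J||J'|}{D(J,J')^2}\le9\,\frac{|J|}{|J_n|}\cdot\frac{|I|}{|J_n|}\cdot\frac{|J'|}{|I''|}.
\]
Insert \eqref{decomp} for both boxes, and use Lemma \ref{lem:kernel} and \eqref{sum}. The terms that contain $F_{I'}\delta_{z_{I'}}$ or $F_{I''}\delta_{z_{I''}}$ add up to at most $CN_{I'}N_{I''}$. Altogether,
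\[
|[Q_{I'},Q_{I''}]|\le CN_{I''}\sum_{n\ge0}\Big(\frac{|I|}{|J_n|}\Big)^\gamma N_{J_n}.
\]
By \eqref{good} and $\alpha_{J_n}\le b^n\alpha_{I'}$,
\[
N_{J_n}\le C\Big(\frac{|J_n|}{|I|}\Big)^{1/8}b^{n/2}\sqrt{c_I\alpha_{I'}} .
\]
Since $1/8-\gamma\ge\gamma$, the series converges geometrically, and
\begin{equation}\label{hard}
|[Q_{I'},Q_{I''}]|\le C\sqrt{c_I\,c_{I''}\,\alpha_{I'}\,\alpha_{I''}} .
\end{equation}

\medskip\noindent{\bf (d) Summation.}
Let $I\ne o$. By \eqref{riccati}, each child $J$ satisfies $m_I/2\le c_I-\tilde c_J$ and $c_J\le bc_I$. Comparing with \eqref{Theta}, we find
\[
w_I^2\le c_I\beta_I\le\Theta_I,\qquad w_I^2N_J^2\le b^2\,(c_I\beta_I)\,(c_I-\tilde c_J)\tilde\alpha_J\le b^2\Theta_I^2 .
\]
Since $\tilde c_{I''}\le\tilde c_{I'}$, \eqref{riccati} also gives $c_I\le2(c_I-\tilde c_{I''})$ and $\tilde c_{I''}\le c_I-\tilde c_{I'}$. Hence
\[
c_Ic_{I''}\alpha_{I'}\alpha_{I''}\le2b^3\,(c_I-\tilde c_{I'})\tilde\alpha_{I'}\,(c_I-\tilde c_{I''})\tilde\alpha_{I''}\le2b^3\Theta_I^2 .
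\]
Thus $|Z_I|\le C\Theta_I$.

At the root we use \eqref{easy} and \eqref{hard} with $m_o\le C\kappa$, $c_J\le8\kappa$ and $\alpha_J\le\mathcal B$. This gives $|Z_o|\le C\kappa\mathcal B$. Now \eqref{goal} follows from \eqref{tele}.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa\le\kappa_0$, and let $T$ be given by Theorem \ref{comp}. Then $(1-\delta)\Phi_T\le\Phi\le(1+\delta)\Phi_T$ on $\mathcal D$, with $\delta=C\kappa$. We may assume that $\delta\le1/4$. Lemma \ref{lem:dual} gives
\[
(1+\delta)^{-1}S_T\le S\le(1-\delta)^{-1}S_T .
\]
This proves \eqref{main2}, and \eqref{main1} follows because $0\le S_T\le1$. If $\kappa>\kappa_0$, then \eqref{main1} holds for any conformal tree, since $\|R-R_T\|\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The min--max values of $S$ are $\lambda_j/(1+\lambda_j)$. The operator $S_T$ equals $A_T(1+A_T)^{-1}$ on the infinite-dimensional space $L^2_T$, and equals $1$ on its orthogonal complement. So its min--max values are $\lambda_j^T/(1+\lambda_j^T)$. The first estimate now follows from \eqref{main2}.

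For $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$, put $V=S+\lambda(1-S)$ and $V_T=S_T+\lambda(1-S_T)$. Then
\begin{align*}
(\lambda+A)^{-1}-(\lambda+A_T)^{-1}P_T&=V^{-1}(1-S)-(1-S_T)V_T^{-1}\\
&=V^{-1}(S_T-S)V_T^{-1}.
\end{align*}
By \eqref{main2} and $S_T\le2S$,
\[
|\langle(S_T-S)g,h\rangle|\le C\kappa\|S_T^{1/2}g\|\,\|S^{1/2}h\| .
\]
For $0\le s\le1$ we have $|s+\lambda(1-s)|\ge C^{-1}\max\{s,\min(1,|\lambda|)\}$. So $\|S^{1/2}V^{-1}\|^2$ and $\|S_T^{1/2}V_T^{-1}\|^2$ are at most $C(1+|\lambda|^{-1})$, and the difference of the resolvents has norm at most $C\kappa(1+|\lambda|^{-1})$. Multiply it by $e^{\lambda t}/2\pi i$, and integrate over the boundary of $\{|\lambda|>1/t,\ |\arg\lambda|<3\pi/4\}$. This gives the second estimate.
\end{proof}

\section{The limit problem}\label{sec:limit}

We need two facts about an arbitrary tree model $T$. For an edge $e$, let $\Omega_e$ be the union of the cells on one side of $e$.

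\begin{lemma}\label{lem:tree}
{\rm(i)} Let $P\subset\Omega$ with $0<|P|<\infty$. There is a vertex $v$ such that each component of $T\setminus\{v\}$ carries at most half of the area of $P$. Moreover, $T$ is the union of two subtrees $T'$, $T''$ that meet only at $v$, and $P$ is the disjoint union of two sets $P'$, $P''$ of area at least $|P|/3$, which lie in the cells of $T'$ and of $T''$ respectively.

{\rm(ii)} Let $|\Omega|<\infty$ and $\lambda_1\ge\lambda_*>0$. Let $K$ be $A^{-1}$ on functions of mean zero, and $0$ on constants. If $\|R-R_T\|$ is small enough in terms of $\lambda_*$, then the analogous operator $K_T=A_T^{-1}P_T$ is bounded, and $\|K-K_T\|\le C(\lambda_*)\|R-R_T\|$. For $f,g$ of mean zero,
\begin{equation}\label{KT}
\langle K_Tf,g\rangle=\sum_e\ell_e\int_{\Omega_e}f\int_{\Omega_e}g .
\end{equation}
\end{lemma}

\begin{proof}
(i) Start at any vertex, and move toward a component that carries more than half of the area, as long as there is one. The walk never turns back. It stops, because otherwise these components would decrease to the empty set. Let $v$ be the last vertex. If some component at $v$ carries at least $|P|/3$, it provides $P'$. Otherwise add components one at a time, and then if necessary a part of $P\cap W_v$, until the area first reaches $|P|/3$.

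(ii) Both $S$ and $S_T$ vanish on constants. On functions of mean zero, $S\ge\lambda_*/(1+\lambda_*)$, so $S_T$ is invertible there too. The inverses are $1+K$ and $1+K_T$, and this gives the estimate. Testing the equation for $K_Tf$ with $\one_{\Omega_e}$ shows that its increment across $e$ is $\ell_e\int_{\Omega_e}f$. Since $\langle K_Tf,g\rangle=\E_T(K_Tf,K_Tg)$, \eqref{KT} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lim}]
In this proof $C$ may depend on $\lambda_*$. Let $T_n$ be given by Theorem \ref{main}. By Lemmas \ref{lem:kappa} and \ref{lem:tree}, $\|K_n-K_{T_n}\|\to0$, and $\|K_{T_n}\|\le C$ for large $n$.

Root $T_n$ at the vertex given by Lemma \ref{lem:tree}(i) for $P=\Omega_n$, and take $\Omega_e$ on the side away from the root. Assign $(0,1)$ to the root. Recursively, divide the interval of each vertex into one piece for its own cell and one for the subtree of each child, in proportion to area. The pieces that belong to cells fill $(0,1)$ up to a null set. Identify each cell with its piece by an isomorphism of measure spaces. Then each $\Omega_e$ becomes an interval $I_e\in\mathcal I$. By \eqref{KT}, $K_{T_n}$ becomes $K_{\ell_n}$, where
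\[
\ell_n=|\Omega_n|\sum_e\ell_e\delta_{I_e}.
\]

Divide $(0,1)$ into $N$ equal intervals $Y$. Every $I\in\mathcal I$ with $|I|\ge2/N$ contains one of them, and then $\langle N\one_Y,\xi_I\rangle\ge1/2$. Hence $\ell_n\{|I|\ge2/N\}\le4N^2\|K_{\ell_n}\|$. So a subsequence of $(\ell_n)$ converges vaguely to a Radon measure $\ell$. Being neither nested nor disjoint is an open condition on a pair of intervals, so $\ell$ is a continuum tree.

Next we bound the contribution of short intervals. Let $\delta<1/3$, and let $I_0$ be maximal among the $I_e$ of length less than $\delta$. Given $f\in L^2(0,1)$, let $g$ be $f\one_{I_0}$ minus a translate of it to an interval of $(0,1)$ disjoint from $I_0$. Then $g$ has mean zero, and
\[
\int_{I\subseteq I_0}\Big(\int_If\Big)^2d\ell_n\le\langle K_{\ell_n}g,g\rangle\le2\,\|f\one_{I_0}\|^2\sup_{|Y|\le2\delta}\|\one_YK_{\ell_n}\| .
\]
On functions of mean zero $K_n=R_n(1+K_n)$, so $\|\one_YK_n\|\le C\|\one_YR_n\|$. Sum over the disjoint intervals $I_0$, and replace $f$ by $f-\int_0^1 f$. We obtain
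\[
\limsup_n\Big\|\int_{|I|<\delta}\langle\cdot,\xi_I\rangle\xi_I\,d\ell_n\Big\|\le C\varpi(2\delta).
\]
The set $\{|I|<\delta\}$ is open, so by lower semicontinuity the same bound holds for $\ell$.

Let $\chi:\mathcal I\to[0,1]$ be continuous with compact support, and equal to $1$ for $|I|\ge\delta$. The rank one operator $\langle\cdot,\xi_I\rangle\xi_I$ depends continuously on $I$ in norm. So its integral against $\chi\,d\ell_n$ converges in norm to its integral against $\chi\,d\ell$, which is compact. Letting $\delta\to0$, we conclude that $K_\ell$ is compact and that $K_n\to K_\ell$ in norm. Since $R_nf=\int_0^1f+K_n(1+K_n)^{-1}f$, the theorem follows.
\end{proof}

\section{Optimality}\label{sec:opt}

In this section $a=\mathrm{Id}$.

\begin{proof}[Proof of Theorem \ref{opt}{\rm(i)}]
Sufficiency follows from \eqref{intro-est}. If necessity fails, then after translations and passing to a subsequence, all $\Omega_n$ contain a fixed disc $B$, and $\|R_n-R_{T_n}\|\to0$ for some tree models $T_n$. Let $P$ be the concentric disc of half the radius, and split it into $P_n'$ and $P_n''$ by Lemma \ref{lem:tree}(i).

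Suppose that $f$ is supported in $P_n'$ and that $u=R_{T_n}f$ vanishes at the vertex $v$. Testing the equation with the restriction of $u$ to $T_n''$ shows that $u=0$ there. Hence $\one_{P_n''}R_{T_n}\one_{P_n'}$ has rank at most one.

Let $R_{\R^2}$ be the resolvent in the plane. Its kernel is real analytic off the diagonal and tends to infinity at the diagonal. The operators $\one_B(R_n-R_{\R^2})\one_B$ are self-adjoint and have norm at most one. Their kernels $H_n(x,y)$ are therefore bounded as distributions, and solve $(2-\Delta_x-\Delta_y)H_n=0$ in $B\times B$. By elliptic regularity, a subsequence converges locally uniformly to a real analytic function. So $\one_PR_n\one_P$ converges in norm to a compact operator $G$, whose kernel $G(x,y)$ is analytic off the diagonal and tends to infinity at the diagonal.

We may assume that $\one_{P_n'}$ converges weakly$^*$ to a function $\vartheta$. The sets $\{\vartheta>0\}$ and $\{\vartheta<1\}$ have positive measure in $P$. Since $G$ is compact, $\one_{P_n''}R_{T_n}\one_{P_n'}$ converges weakly to $(1-\vartheta)G\vartheta$. This operator therefore has rank at most one, and
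\[
G(x,y)G(x',y')=G(x,y')G(x',y)
\]
on a set of positive measure. By analyticity, the identity holds on the connected set of all quadruples of distinct points of $P$. Fix $x',y',y$ with $G(x',y')\ne0$, and let $x\to y$. The left side is unbounded and the right side is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}{\rm(ii)}]
For small $\delta>0$ let $L=\log(1/\delta)$, and consider the slit disc
\[
U=\D\setminus\bigcup_{j\ge0}\Big\{se^{i\theta}:\ s\ge2^j\delta,\ \theta\in2^{-j}\frac\pi7\mathbb Z\Big\},\qquad\Omega=L^{-1/2}U .
\]
The domain $U$ is star-shaped and contains $B(0,\delta)$, and each of its points is within $\delta$ of a slit. So $\rho(\Omega)=\delta L^{-1/2}$, and $|\Omega|=\pi/L$ is comparable to $1/|\log\rho|$. By Theorem \ref{main}, it remains to prove that $\eta(\Omega)\ge C^{-1}|\Omega|$.

For $u\in H^1(U)$, almost every $\theta$, and $\delta<s<1$,
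\[
|u(se^{i\theta})-u(\delta e^{i\theta})|^2\le L\int_\delta^1|\nabla u(te^{i\theta})|^2\,t\,dt .
\]
With the Poincar\'e and trace inequalities in $B(0,\delta)$, this gives $\lambda_1(U)\ge(CL)^{-1}$. Hence $\lambda_1(\Omega)\ge C^{-1}$.

Let $\psi:\D\to U$ be the Riemann map with $\psi(0)=0$ and $\psi'(0)>0$. It commutes with the reflections in the lines $e^{i\pi j/7}\R$. So it preserves each of the seven sectors
\[
\Sigma_j=\{2\pi j/7<\arg z<(2j+1)\pi/7\},
\]
which are separated by angles $\pi/7$. By Koebe's theorems, $|\psi(z)|\le4\delta(1-|z|)^{-2}$. Let $P_j=L^{-1/2}(U\cap\Sigma_j\cap\{|z|>1/2\})$. In the disc, $P_j$ corresponds to a subset of $\Sigma_j\cap\{1-|z|\le\sqrt{8\delta}\}$.

Let $T$ be any tree model. We may assume that $\|R-R_T\|$ is small enough for Lemma \ref{lem:tree}(ii), since otherwise there is nothing to prove. Split $P=\bigcup_j P_j$ by Lemma \ref{lem:tree}(i). The seven fractions $|P_j\cap P'|/|P_j|$ have sum between $7/3$ and $14/3$. So the three largest are at least $1/15$, and the two smallest are at most $14/15$. The sectors of the two smallest divide the circle into two arcs, and one of these arcs contains two of the three other sectors.

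We can therefore choose compact sets $B_1,B_2\subset P'$ and $B_3,B_4\subset P''$, of area at least $C^{-1}|\Omega|$, that lie in four different $P_j$ in this cyclic order. Put
\[
f=\frac{\one_{B_1}}{|B_1|}-\frac{\one_{B_2}}{|B_2|},\qquad g=\frac{\one_{B_4}}{|B_4|}-\frac{\one_{B_3}}{|B_3|}.
\]
In \eqref{KT}, the integral of $f$ vanishes for the edges of $T''$, and that of $g$ vanishes for the edges of $T'$. Hence $\langle K_Tf,g\rangle=0$.

On the other hand, $\langle Kf,g\rangle$ can be computed with the Neumann function of the disc, $-\frac1{2\pi}\log(|z-w||1-z\bar w|)$. Up to an error $O(\sqrt\delta)$, it is an average of
\[
\frac1\pi\log\frac{|\zeta_1-\zeta_3||\zeta_2-\zeta_4|}{|\zeta_1-\zeta_4||\zeta_2-\zeta_3|}
=\frac1\pi\log\Big(1+\frac{|\zeta_1-\zeta_2||\zeta_3-\zeta_4|}{|\zeta_1-\zeta_4||\zeta_2-\zeta_3|}\Big)
\]
over points $\zeta_i$ of the unit circle in the four sectors. The equality is Ptolemy's theorem. The right side is at least $\frac1\pi\log(1+\sin^2(\pi/14))$. So, for small $\delta$,
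\[
C^{-1}\le\langle(K-K_T)f,g\rangle\le C\|R-R_T\|\,\|f\|\,\|g\|\le C\,\frac{\|R-R_T\|}{|\Omega|}.\qedhere
\]
\end{proof}

\appendix
\section{Estimates for the kernel in the disc}

We prove Lemma \ref{lem:kernel}. The kernel $k$ is essentially the difference of the Neumann and Dirichlet Green functions, as in \cite{BS}.

We use the H\"older estimate of Morrey and De Giorgi \cite[Theorem 8.24]{GT}. There is $\gamma=\gamma(\nu)>0$ such that a solution of $\Div(a\nabla u)=0$ in a domain has $C^\gamma$ seminorm at most a constant times $\|\nabla u\|_{L^2}$ on each compact subset. The constant depends on $\nu$ and on the two sets. By odd or even reflection, the estimate holds up to the unit circle when $u$ satisfies a homogeneous Dirichlet or Neumann condition there. We may take $\gamma\le1/16$.

The class of coefficients is invariant under the M\"obius maps of $\D$, and so is
\[
\omega(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\bar w|^2}.
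\]

\begin{proposition}\label{prop:app}
Suppose that the hyperbolic distances from $z$ to $z'$ and from $w$ to $w'$ are at most $d_0$. Then, with $C$ depending also on $d_0$,
\[
|\E(k_z-k_{z'},k_w-k_{w'})|\le C\,\omega(z,w)^\gamma .
\]
\end{proposition}

\begin{proof}
The left side does not depend on the point at which the elements of $\mathcal H$ are normalized. By a M\"obius map we may therefore assume that $w=0$. There is a disc $B=B(0,s)$, with $s=s(d_0)<1$, such that $|u(w)-u(w')|\le C\|\nabla u\|_{L^2(B)}$ for $u\in\mathcal H$. By the Hahn--Banach theorem there is a vector field $\xi$ with $\|\xi\|_{L^2(B)}\le C$ and
\[
u(w)-u(w')=\int_B\xi\cdot\nabla u,\qquad u\in\mathcal H .
\]
Let $u_N\in H^1(\D)$ and $u_D\in H^1_0(\D)$ represent the functional $\phi\mapsto\int_B\xi\cdot\nabla\phi$ on these two spaces, with respect to $\E$. Then $k_w-k_{w'}=u_N-u_D$ up to a constant.

Both $u_N$ and $u_D$ have bounded energy. They solve the homogeneous equation outside $\overline B$, with the Neumann and the Dirichlet condition respectively, and their difference solves it in all of $\D$. So the difference has bounded $C^\gamma$ seminorm in $\D$. Finally, $|z-z'|\le C(1-|z|^2)=C\omega(z,0)$.
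\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
We have $1-|z_I|^2\le2|I|$ and $|1-z_I\bar z_J|\ge C^{-1}D(I,J)$. Therefore
\begin{equation}\label{omega}
\omega(z_I,z_J)\le C\,\frac{|I||J|}{D(I,J)^2}.
\end{equation}
Write $\sigma=\int(\delta_z-\delta_{z_I})\,d\sigma(z)$, and likewise for $\tau$. Then (i) follows from Proposition \ref{prop:app}.

For (ii), recall that $k(0,\cdot)=0$. Write $\delta_z-\delta_0$ as a sum of differences of two Dirac masses, one difference in each $\overline W_{I'}$ with $I'\supseteq I$. By (i), these terms contribute at most $C(|J|/|I'|)^\gamma\|\tau\|$ each, and the sum is geometric.

For (iii), let $h_I=k(z_I,z_I)$. By (ii) and the symmetry of $k$, we have $|k-h_I|\le C$ on $\overline W_I\times\overline W_I$. In particular $|h_I-h_{I^*}|\le C$. For the Laplacian, $h_I=\frac1\pi\log(2\pi/|I|)+O(1)$, which proves the last assertion.

In general $h_I$ need not increase at every step, so we show that it increases on average. Let $J$ lie $n$ generations below $I$. Summing (ii) along the path from $I$ to $J$ gives $|k(z_I,z_J)-h_I|\le C$. Hence
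\[
h_J-h_I\ge\E(k_{z_J}-k_{z_I})-C .
\]
Let $k^0$ be the kernel of the Laplacian, and let $\phi=k^0_{z_J}-k^0_{z_I}$. By \eqref{omega},
\[
L:=\phi(z_J)-\phi(z_I)=\int_\D|\nabla\phi|^2=\frac1\pi\log\frac1{\omega(z_I,z_J)}\ge C^{-1}n-C .
\]
Let $u$ solve $\Div(a\nabla u)=0$ with $u-\phi\in H^1_0(\D)$. Then $\E(u)\le\nu L$. Moreover, $|u-\phi|\le C\sqrt L$ at every point. Indeed, by a M\"obius map we may take the point to be $0$. The values $u(0)$ and $\phi(0)$ are within $C\sqrt L$ of the means of $u$ and $\phi$ over $B(0,1/2)$, and Poincar\'e's inequality in $H^1_0(\D)$ bounds the difference of these means.

It follows that
\[
L-C\sqrt L\le u(z_J)-u(z_I)\le\sqrt{\nu L}\ \E(k_{z_J}-k_{z_I})^{1/2}.
\]
Consequently $h_J-h_I\ge\ell_0n-C$ for some $\ell_0=\ell_0(\nu)>0$. Define
\[
t_J=\max_{I\supseteq J}\{h_I+\ell_0\,n(I,J)\},
\]
where $n(I,J)$ is the number of generations from $I$ to $J$. Then $t_o=0$, $h_J\le t_J\le h_J+C$, and $\ell_0\le t_J-t_{J^*}\le C$. This proves (iii).
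\end{proof}

\end{document}
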